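# Complete $M$-ideals: liftings, tensor products and approximate identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nuclear complete $M$-ideal in a $\lambda$-locally reflexive operator space $Y$, with $Y/X$ separable. Arias and Rosenthal proved that $X$ is completely complemented if $\lambda=1$, or if $X$ is an ideal of a $C^*$-algebra containing $Y$. We show that the common generalization of these results is false for every $\lambda>1$, even when $Y/X=c_0$. It becomes true if $X$ remains an $M$-ideal after tensoring with finite-dimensional operator spaces. This stability is not automatic: an operator space preserves all complete $M$-ideals under tensoring if and only if it is 1-exact. We also answer the questions of Arias and Rosenthal on the existence of $M$-approximate identities, and disprove their conjecture on subspaces of $c_0$.

**Contents.** Introduction. §1. Tensor products and approximate identities. §2. Complementation results. §3. Examples in $c_0$. References.

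## Introduction

Let $X\subset Y$ be complex Banach (resp. operator) spaces. Then $X$ is an *$M$-ideal* (resp. a *complete $M$-ideal*) in $Y$ if $Y^{**}=X^{**}\oplus_\infty W$ isometrically (resp. completely isometrically) for some $W$. A *lift* is a linear right inverse of the quotient map $Y\to Y/X$, defined on $Y/X$ or on a specified subspace.

**Problem A.** Let $X$ be a nuclear complete $M$-ideal in a $\lambda$-locally reflexive space $Y$, with $Y/X$ separable. Is there a completely bounded lift?

Ando's theorem [An] is the Banach space case. Effros and Haagerup [EH] treated ideals of locally reflexive $C^*$-algebras. Arias and Rosenthal [AR] obtained a positive answer in two further cases:

- $\lambda=1$;
- $\lambda$ is arbitrary and $X$ has what they call a special $M$-complete approximate identity, as every ideal of a $C^*$-algebra does.

The second case implies the theorem of Oikhberg and Rosenthal [OR] that the compact operators are completely complemented in every separable locally reflexive superspace. Without local reflexivity, even a bounded projection can fail to exist, by a recent theorem of Zhao, Dong and Tao [ZDT].

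Our main result is that Problem A has a negative answer, however close $\lambda$ is to 1.

**Theorem 1.** *For every $\lambda>1$ there are a separable $\lambda$-locally reflexive operator space $Y$ and a nuclear complete $M$-ideal $X\subset Y$ such that $Y/X$ is completely isometric to $c_0$ and $X$ is not completely complemented in $Y$.*

The missing hypothesis concerns the spatial tensor product, which we write $\otimes$. Call $X$ a *stable $M$-ideal* in $Y$ if $Z\otimes X$ is an $M$-ideal in $Z\otimes Y$ for every finite-dimensional operator space $Z$.

Recall that $X$ is *approximately injective* if, for finite-dimensional $E\subset F$, every map $E\to X$ extends to $F$ with an arbitrarily small increase of cb-norm. Nuclear spaces have this property.

**Theorem 2.** *Let $X$ be an approximately injective stable $M$-ideal in $Y$, with $Y/X$ separable. Suppose every finite-dimensional subspace of $Y/X$ has lifts of cb-norm less than $\lambda+\varepsilon$, for all $\varepsilon>0$. Then $Y/X$ has a lift of cb-norm at most $\lambda$.*

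The local lifts exist when $Y$ is $\lambda$-locally reflexive [AR, Proposition 2.6]. In both cases treated in [AR], the $M$-ideal is stable [AR, Proposition 1.7 and Lemma A5]. So Theorem 2 contains both results.

Arias and Rosenthal asked whether complete $M$-ideals are always preserved by tensoring [AR, §1]. Theorems 1 and 2 show that they are not, and the next result identifies the spaces that do preserve them.

**Theorem 3.** *For an operator space $Z$, the following are equivalent.*

(a) *$Z$ is 1-exact.*

(b) *$Z\otimes X$ is a complete $M$-ideal in $Z\otimes Y$ whenever $X$ is a complete $M$-ideal in $Y$.*

(c) *$Z\otimes X$ is an $M$-ideal in $Z\otimes Y$ whenever $X$ is a complete $M$-ideal of finite codimension in a separable space $Y$.*

The central notion of [AR] is the following. An *$M$-approximate identity* (M-ai) for $X$ in $Y$ is a bounded net of operators $T_i:Y\to X$ such that $T_ix\to x$ for $x\in X$, and
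$$\limsup_i\|T_iu+(I-T_i)v\|\le\max\{\|u\|,\|v\|\}\qquad(u,v\in Y).\tag{0.1}$$
It is an *M-cai* if (0.1) holds for all $u,v\in M_r(Y)$ and all $r$. The space $X$ of Theorem 1 has an M-cai of complete contractions, so "special" cannot be omitted from [AR, Theorem 2.4].

The next theorem answers questions raised in the Introduction of [AR] and after its Definition 1.1.

**Theorem 4.** *Each of the following occurs with $Y$ separable.*

(a) *$X$ is an $M$-ideal in $Y$ and has no M-ai.*

(b) *$X$ has an M-ai in $Y$, but none consisting of contractions.*

(c) *$X$ has an M-cai in $Y$, but none consisting of completely bounded maps.*

Finally, let $X\subset c_0$ fail the bounded compact approximation property (BCAP). The Conjecture ending §3 of [AR] predicts a separable $Y$, with $X\subset Y\subset X^{**}$, in which $X$ has no M-ai, even if (0.1) is required only for $u\in X$. The answer depends on $X$.

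**Theorem 5.** *There are subspaces $X_1,X_2$ of $c_0$, both failing the BCAP, with the following properties.*

(a) *$X_1$ has a sequential M-ai in every separable $Y$ with $X_1\subset Y\subset X_1^{**}$. Thus the Conjecture is false.*

(b) *For some separable $Y$ with $X_2\subset Y\subset X_2^{**}$, no bounded net of operators $Y\to X_2$ converges to the identity on $X_2$.*

Theorems 3 and 4 are proved in §1, Theorems 1 and 2 in §2, and Theorem 5 in §3. Rosenthal's problem [Ro] of classifying the separable spaces with the complete separable extension property is not settled here.

## §1. Tensor products and approximate identities

Direct sums carry the maximum norm, and $\|u\|_r=\|I_{M_r}\otimes u\|$. For finite-dimensional $E$, the exactness constant $\operatorname{ex}(E)$ is the infimum of the cb-distances from $E$ to subspaces of matrix algebras. A space is *1-exact* if $\operatorname{ex}(E)=1$ for all its finite-dimensional subspaces $E$.

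For an $M$-ideal $X\subset Y$, let $P$ be the $M$-projection of $Y^{**}$ onto $X^{**}$. We use four known facts.

**(F1)** For $\varphi\in Y^*$, the functional $\varphi P$ is the unique norm-preserving extension of $\varphi|_X$ [HWW, I.1.12].

**(F2)** $X$ is a complete $M$-ideal if and only if $M_r(X)$ is an $M$-ideal in $M_r(Y)$ for all $r$ [ER].

**(F3)** If $(T_i)$ is an M-ai (resp. M-cai), then $X$ is an $M$-ideal (resp. complete $M$-ideal), and $T_iy\to Py$ weak\* for every $y\in Y$ [AR, Theorem 1.1].

**(F4)** Let $G\subset Y^{**}$ and $F\subset Y^*$ be finite-dimensional, $r\ge1$ and $\varepsilon>0$. There is $S:G\to Y$ with $\|S\|_r<1+\varepsilon$ which fixes $G\cap Y$, maps $G\cap X^{**}$ into $X$, and preserves the pairing with $F$ [AR, Lemma 3.13].

Suppose that $X\subset Y$ and $Z\otimes X\subset Z\otimes Y$ are both $M$-ideals, the second with projection $\tilde P$. Product functionals have the product norm, so (F1) gives
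$$(z^*\otimes\varphi)\tilde P=z^*\otimes\varphi P\qquad(z^*\in Z^*,\ \varphi\in Y^*).\tag{1.1}$$
In particular, $\tilde P=I\otimes P$ when $Z$ is finite-dimensional.

**Lemma 1.1.** *Let $X$ be a complete $M$-ideal in $Y$.*

(a) *Let $E\subset Y$ be finite-dimensional, $r\ge1$ and $\varepsilon>0$. There is a net of maps $U:E\to X$ fixing $E\cap X$ such that $Uy\to Py$ weak\* for $y\in E$, and*
$$\|Uu+v-Uv\|\le(1+\varepsilon)\max\{\|u\|,\|v\|\}\qquad(u,v\in M_r(E)).\tag{1.2}$$

(b) *Let $S_i:Y\to X$ be a bounded net with $S_iy\to Py$ weak\* for all $y$. Then $X$ has an M-cai consisting of convex combinations of the $S_i$. If $Y$ is separable, it can be taken to be a sequence.*

*The same statements hold for $M$-ideals in Banach spaces, with $r=1$ and M-ai's.*

*Proof.* (a) Apply (F4) to $G=E+PE$, let $F$ increase, and put $U=SP|_E$. Then $Uu+v-Uv=S(Pu+(I-P)v)$, which gives (1.2).

(b) Fix $E,r,\varepsilon$. The differences $S_i|_E-U$ tend weakly to 0 in the space of operators from $E$ to $X$. By Mazur's theorem, there are convex combinations $T$ of the $S_i$ and $U'$ of the $U$'s with $\|T|_E-U'\|<\varepsilon/r^2$. So $T$ satisfies (1.2) with $1+3\varepsilon$, and it is within $\varepsilon$ of the identity on $E\cap X$.

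Now let $(E,r,\varepsilon)$ vary. In the separable case, use increasing $E_n$ with $\bigcup E_n$ dense in $Y$ and $\bigcup(E_n\cap X)$ dense in $X$. ∎

The examples in this section come from one construction. It adapts the spaces of convergent sequences used by Davie and Lusky (see [Lu] and [HWW, II.2]). Here the limit is a convex combination of two variables, and only one of them is divided out.

Let $B,B_1,B_2,\dots$ be operator spaces, let $J=(\bigoplus B_k)_{c_0}$, and let $\pi$ be the quotient map of $(\bigoplus B_k)_{\ell^\infty}$ by $J$. Given a complete contraction $\alpha:B\to(\bigoplus B_k)_{\ell^\infty}/J$ and $0<t<1$, put
$$Y=\{(a,b,f)\in(\textstyle\bigoplus B_k)_{\ell^\infty}\oplus B\oplus B:\ \pi a=\alpha(tb+(1-t)f)\}.\tag{1.3}$$
Let $X\subset Y$ be defined by $f=0$, and write $\beta(a,b,f)=b$.

**Lemma 1.2.** (a) *$X$ is a complete $M$-ideal in $Y$, and $\beta^{**}P=\beta^{**}$.*

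(b) *If $\alpha=\pi\circ(L_k)$ for a bounded sequence of operators $L_k:B\to B_k$, then $X$ has an M-cai in $Y$.*

*Proof.* (a) The truncations $(a,b,f)\mapsto((a_1,\dots,a_n,0,\dots),0,0)$ form an M-cai for $J$ in $Y$. So $Y^{**}=J^{**}\oplus(Y/J)^{**}$.

The distance from $(a,b,f)\in M_r(Y)$ to $M_r(J)$ is
$$\max\{\limsup_k\|a_k\|,\|b\|,\|f\|\}=\max\{\|b\|,\|f\|\}.$$
Hence $Y/J=B\oplus B$ completely isometrically, and $X/J=B\oplus0$. Thus $Y^{**}=J^{**}\oplus B^{**}\oplus B^{**}$, and $X^{**}$ is the sum of the first two summands.

(b) Put
$$T_n(a,b,f)=((a_1,\dots,a_n,tL_{n+1}b,tL_{n+2}b,\dots),b,0).$$
These maps take values in $X$ and converge to the identity there.

Let $u=(a,b,f)$ and $v=(a',b',f')$ lie in $M_r(Y)$. The coordinates of $T_nu+v-T_nv$ are $a_1,\dots,a_n$, $b$, $f'$, and $a'_k+tL_k(b-b')$ for $k>n$. The last sequence has image $\alpha(tb+(1-t)f')$ under $\pi$. This gives (0.1). ∎

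**Lemma 1.3.** *Let $B$ be finite-dimensional and $1<\Lambda<\operatorname{ex}(B^*)$. There are maps $u_k:B\to M_{n_k}$, $k\ge1$, with $\|u_k\|_{cb}=\Lambda$ and $\|u_k\|_k\le1$.*

*Proof.* Otherwise, for some $k$, every $u:B\to M_n$ satisfies $\|u\|_{cb}\le\Lambda\|u\|_k$.

View $u$ as an element of $M_n(B^*)$, whose norm is $\|u\|_{cb}$. View each $x$ in the unit ball of $M_k(B)$ as a complete contraction $B^*\to M_k$. Then $\|u\|_k=\sup_x\|(I\otimes x)u\|$. A finite $\varepsilon$-net of such $x$ therefore embeds $B^*$ in a finite sum of copies of $M_k$, with cb-distortion at most $\Lambda/(1-\varepsilon)$. This contradicts the choice of $\Lambda$. ∎

*Proof of Theorem 3.* (a)⇒(b). The spaces $M_k(Z)$ are also 1-exact. By (F2), it is therefore enough to show that $Z\otimes X$ is an $M$-ideal.

We use the restricted 3-ball property [HWW, I.2.2]. Given $\varepsilon>0$, $y$ in the unit ball of $Z\otimes Y$, and $x_1,x_2,x_3$ in the unit ball of $Z\otimes X$, we need $x\in Z\otimes X$ with $\|x_j+y-x\|\le(1+\varepsilon)^2$ for all $j$.

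By density, assume $y\in Z_0\otimes E$ and $x_j\in Z_0\otimes(E\cap X)$, with $Z_0$ and $E$ finite-dimensional. Choose $r$ so that $Z_0$ is $(1+\varepsilon)$-completely isomorphic to a subspace of $M_r$. With $U$ as in Lemma 1.1(a), the element $x=(I\otimes U)y$ works.

(b)⇒(c) is trivial.

(c)⇒(a). Suppose $Z_0\subset Z$ is finite-dimensional and $1<\Lambda<\operatorname{ex}(Z_0)$. Let $B=Z_0^*$, take $u_k$ from Lemma 1.3, and form (1.3) with $B_k=M_{n_k}$ and
$$\alpha=\pi\circ(u_k),\qquad t=\tfrac12(1+1/\Lambda).$$
The map $\alpha$ is completely contractive, since $\|u_k\|_r\le1$ for $k\ge r$. Note that $(2t-1)\Lambda=1<t\Lambda$.

The map
$$b\mapsto\big(((2t-1)u_kb)_k,\ b,\ -b\big)$$
is a complete contraction from $B$ to $Y$. It corresponds to an element $y$ of the unit ball of $Z_0\otimes Y$. The tensor $w=(I\otimes\beta)y$ represents the identity of $B$, so $\|(I\otimes u_k)w\|=\Lambda$.

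Assume that $Z\otimes X$ is an $M$-ideal. Choose a net $(x_i)$ in its unit ball converging weak\* to $\tilde Py$. By (1.1) and Lemma 1.2(a), $(I\otimes\beta)x_i\to w$ weakly in $Z\otimes B$. So some $x$ in that ball satisfies $\|(I\otimes\beta)x-w\|<\varepsilon$.

The maps $(a,b,0)\mapsto a_k-tu_kb$ are uniformly completely bounded and tend pointwise to 0 on $X$. Their tensor products with $I_Z$ therefore tend to 0 at $x$. It follows that $t\Lambda\le1+\Lambda\varepsilon$, which is false for small $\varepsilon$. ∎

*Proof of Theorem 4.* Take $t=\frac12$ in (1.3). Then $d(b)=(0,b,-b)$ is a complete isometry of $B$ into $Y$. If $(T_i)$ is an M-ai bounded by $C$, write
$$T_id(b)=((L_{i,k}b)_k,\ S_ib,\ 0).$$
By (F3) and Lemma 1.2(a),
$$\|L_{i,k}\|\le C,\qquad \pi\big((2L_{i,k}b)_k\big)=\alpha(S_ib),\qquad S_ib\to b\ \text{ weakly}.\tag{1.4}$$

For (a) and (b), let $B$ be a separable Banach space. Let the $B_k$ be increasing finite-dimensional subspaces with dense union, all with the MIN structure. Let $\alpha(b)$ be the class of any sequence $b_k\in B_k$ converging to $b$.

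By (1.4), an M-ai bounded by $C$ puts $I_B$ in the weak operator closure of the finite rank operators of norm at most $2C$. This set is convex, so $B$ has the $2C$-bounded approximation property. Conversely, if $B$ has the bounded approximation property, then Lemma 1.2(b) gives an M-ai.

Thus (a) follows by choosing $B$ without the approximation property. For (b), choose $B$ with the bounded approximation property but without the 2-bounded one [FJ].

For (c), let $B\subset c_0$ fail the BCAP (see §3), and give it the MIN structure. Let $B_k$ be $B$ with the matrix norms
$$\max\{\|\cdot\|_{\rm MIN},\ k^{-1}\|\cdot\|_{\rm MAX}\}.$$
On $M_r(B)$ this is the MIN norm once $k\ge r^2$. So the constant sequences define a complete isometry $\alpha$, and Lemma 1.2(b) gives an M-cai.

Suppose there is an M-ai of completely bounded maps. Then each $L=L_{i,k}$ is completely bounded from ${\rm MIN}(B)$ to ${\rm MAX}(B)$. We claim that $L$ is compact.

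If not, $L$ is an isomorphism on a copy $V$ of $c_0$ [AR, Lemma 3.15]. By Sobczyk's theorem, $L(V)$ is complemented in $B$. The identity ${\rm MIN}(V)\to{\rm MAX}(V)$ is then completely bounded, which is impossible [Pa].

So all the $L_{i,k}$ are compact, and (1.4) shows that $B$ has the BCAP. This is a contradiction. ∎

## §2. Complementation results

We begin with the positive result. The following is a consequence of the Hahn–Banach theorem.

**(H)** Let $\Gamma_j:\mathcal X\to\mathcal Y_j$ be bounded operators and $w_j\in\mathcal Y_j$, for $j=1,2$. If some $x\in\mathcal X^{**}$ satisfies $\|w_j-\Gamma_j^{**}x\|<c_j$ for $j=1,2$, then so does some $x\in\mathcal X$.

Indeed, rescale so that $c_1=c_2=1$. Every norm-one functional annihilating the range of $(\Gamma_1,\Gamma_2)$ then has modulus at most $\max_j\|w_j-\Gamma_j^{**}x\|<1$ at $(w_1,w_2)$.

The next lemma replaces [AR, Lemma 2.5]. A telescoping average takes the place of the powers of a special M-cai.

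**Lemma 2.1.** *Let $X$ be an approximately injective stable $M$-ideal in $Y$. Let $E_1\subset E_2\subset Y/X$ be finite-dimensional, with lifts $L_j:E_j\to Y$ of cb-norm at most $\mu$. For every $\varepsilon>0$ there is a lift $L:E_2\to Y$ with*
$$\|L\|_{cb}<\mu+3\varepsilon,\qquad\|L|_{E_1}-L_1\|<\varepsilon.$$

*Proof.* By stability, $\mathcal X_j={\rm cb}(E_j,X)$ is an $M$-ideal in $\mathcal Y_j={\rm cb}(E_j,Y)$. As a vector space, $\mathcal Y_j^{**}$ consists of the linear maps $E_j\to Y^{**}$. By (1.1), its $M$-projection is composition with $P$. All norms below are those of $\mathcal Y_j$ or $\mathcal Y_j^{**}$.

For $x\in\mathcal X_2$, put
$$x'=L_1-(L_2-x)|_{E_1}\in\mathcal X_1.$$
Let $\theta\in\mathcal X_2$ with $\|\theta\|<\mu+2\varepsilon$. The element $x=PL_2$ of $\mathcal X_2^{**}$ has $x'=PL_1$, so it satisfies
$$\|\theta+L_2-x\|<\mu+3\varepsilon,\qquad\|x'\|<\mu+\varepsilon.\tag{2.1}$$
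By (H), some $x\in\mathcal X_2$ also satisfies (2.1).

Start with $\theta_0=0$. Choose $x_j$ satisfying (2.1) for $\theta=\theta_{j-1}$. Then use approximate injectivity to extend $x_j'$ to $\theta_j\in\mathcal X_2$ with $\|\theta_j\|<\mu+2\varepsilon$. The map
$$L=\frac1n\sum_{j=1}^n(\theta_{j-1}+L_2-x_j)$$
is a lift of cb-norm less than $\mu+3\varepsilon$. Its restriction to $E_1$ telescopes to $L_1-x_n'/n$. Take $n$ large. ∎

*Proof of Theorem 2.* Let $E_n\subset Y/X$ be increasing finite-dimensional subspaces with dense union. We construct lifts $L_n:E_n\to Y$ with
$$\|L_n\|_{cb}\le\lambda+2^{-n},\qquad\|L_{n+1}|_{E_n}-L_n\|\le3\cdot2^{-n}.$$
The lift $L_1$ exists by hypothesis. Given $L_n$, put $c=2^{1-n}$. Lemma 2.1 gives a lift $L$ of $E_{n+1}$ with $\|L\|_{cb}<\lambda+c$ and $\|L|_{E_n}-L_n\|<2^{-n}$.

The element $(I-P)L$ of ${\rm cb}(E_{n+1},Y)^{**}$ is the same for all lifts of $E_{n+1}$, so its norm is at most $\lambda$. Hence $x=\frac c{\lambda+c}PL$ satisfies $\|x\|<c$ and $\|L-x\|\le\lambda$. By (H), there is $x\in{\rm cb}(E_{n+1},X)$ with $\|x\|<c$ and $\|L-x\|<\lambda+2^{-n-1}$. Put $L_{n+1}=L-x$.

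The $L_n$ converge pointwise on $\bigcup E_n$, and the limit extends to the required lift. ∎

We turn to Theorem 1. The construction draws on three earlier ideas:

- Amir's proof [Am] that projection constants of countable $C(K)$ spaces grow with the height of $K$;
- limit relations with a contracting factor, as in [BL];
- the use of the non-exactness of $\ell^1_m$ in extension problems, as in [OR].

At each node of a tree we insert a jump which is small at every fixed matrix level but has cb-norm $\eta$. The first property produces a complete $M$-ideal. The second makes the jumps accumulate along a branch.

Fix $0<\eta\le1$ and an integer $h\ge2$, and put $\delta=1/h$. Pisier [Pi] proved that $\operatorname{ex}((\ell^\infty_m)^*)\to\infty$. So Lemma 1.3 provides $G=\ell^\infty_m$ and maps $u_k:G\to M_{n_k}$ with
$$\|u_k\|_{cb}=1,\qquad\|u_k\|_k\le\delta\qquad(k\ge1).\tag{2.2}$$
Set $n_{-k}=n_k$ and $u_{-k}=-u_k$.

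Let $\mathcal T$ be the tree of sequences $s=(k_1,\dots,k_j)$ of nonzero integers, with $0\le j\le h$. Write $sk$ for the successors of $s$. Put
$$\mathcal M_s=M_{n_{k_1}}\otimes\dots\otimes M_{n_{k_j}},\qquad\mathcal M_\emptyset=\mathbb C.$$
For $(y,f)\in(\bigoplus_s\mathcal M_s)_{\ell^\infty}\oplus c_0(\mathcal T;G)$, define
$$D_\emptyset(y,f)=y_\emptyset,\qquad D_{sk}(y,f)=y_{sk}-(1-\delta)\,y_s\otimes1-\eta\,1\otimes u_k(f_s).\tag{2.3}$$
Let $Y_h$ consist of those $(y,f)$ for which $(\|D_s(y,f)\|)_s\in c_0(\mathcal T)$. Let $X_h\subset Y_h$ be defined by $f=0$.

**Lemma 2.2.** *$Y_h$ is separable and $(1+\eta)$-locally reflexive. The space $X_h$ is nuclear and has an M-cai of complete contractions in $Y_h$. The map $(y,f)\mapsto f$ identifies $Y_h/X_h$ completely isometrically with $c_0(\mathcal T;G)$.*

*Proof.* Let $S\subset\mathcal T$ be finite, nonempty and closed under predecessors. Let $\rho_S$ be the restriction map from $Y_h$ to the finite-dimensional $C^*$-algebra
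$$A_S=\bigoplus_{s\in S}(\mathcal M_s\oplus G).$$
Let $\iota_S:A_S\to Y_h$ be the extension determined by $f_s=0$ and $D_s=0$ for $s\notin S$.

Let $a=(y,f)\in M_r(A_S)$ and $sk\notin S$. If $s\in S$, the coordinate of $\iota_Sa$ at $sk$ has norm at most
$$(1-\delta)\|y_s\|+\eta\|u_k\|_r\|f_s\|.$$
If $s\notin S$, its norm is at most that of the coordinate at $s$. So $\|\iota_S\|_{cb}\le1+\eta$. Moreover, by (2.2),
$$\|\iota_Sa\|=\|a\|\quad\text{if $f_s=0$ whenever $s\in S$ has a successor $sk\notin S$ with $|k|<r$.}\tag{2.4}$$
In particular, $\iota_S$ is completely isometric on the summand $f=0$.

The tree has finite height, so $(y,f)\mapsto(D_s(y,f),f_s)_s$ is an isomorphism of $Y_h$ onto $(\bigoplus_s(\mathcal M_s\oplus G))_{c_0}$. It carries $\Pi_S=\iota_S\rho_S$ to the coordinate projection onto $S$. Hence $Y_h$ is separable, and both $\Pi_S$ and $\Pi_S^*$ converge strongly to the identity.

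The maps $\Pi_S^{**}:Y_h^{**}\to Y_h$ have cb-norm at most $1+\eta$ and converge pointwise weak\* to the identity. This proves $(1+\eta)$-local reflexivity. On $X_h$, the maps $\Pi_S$ factor through $\bigoplus_{s\in S}\mathcal M_s$ by complete contractions, so $X_h$ is nuclear.

Define complete contractions $T_S:Y_h\to X_h$ by $T_S(y,f)=\iota_S(y|_S,0)$. They agree with $\Pi_S$ on $X_h$. Let $u=(y,f)$ and $v=(y',f')$ lie in $M_r(Y_h)$. To verify (0.1), we may assume by density that $v=\Pi_{S_0}v$ for some $S_0$.

Suppose $S$ contains $S_0$ and all successors $sk$ with $s\in S_0$ and $|k|<r$. Then $v=\Pi_Sv$, so
$$T_Su+v-T_Sv=\iota_S(y|_S,f'|_S).$$
By (2.4), this has norm at most $\max\{\|u\|,\|v\|\}$. Thus $(T_S)$ is an M-cai.

Finally, (2.4) gives every finitely supported $f\in M_r(c_0(\mathcal T;G))$ a preimage of the same norm. This identifies the quotient. ∎

**Lemma 2.3.** *Every completely bounded lift $L:c_0(\mathcal T;G)\to Y_h$ satisfies $\|L\|_{cb}\ge\eta h/6$.*

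*Proof.* A map into $M_n$ attains its cb-norm at level $n$ [Sm]. Also, the numerical radius of a matrix is at least half its norm. So for $k\ge1$ there are a norm-one $z_k\in M_{n_k}\otimes G$ and a state $\omega_k$ on $M_{n_k}\otimes M_{n_k}$ such that
$$c_k=\omega_k\big((I\otimes u_k)z_k\big)\quad\text{satisfies}\quad|c_k|\ge\tfrac12.$$
Put $z_{-k}=z_k$ and $\omega_{-k}=\omega_k$, so that $c_{-k}=-c_k$.

For $s=(k_1,\dots,k_j)$, regard $\omega_s=\omega_{k_1}\otimes\dots\otimes\omega_{k_j}$ as a state on $\mathcal M_s\otimes\mathcal M_s$, by pairing corresponding tensor factors. For $s,t\in\mathcal T$ and $g\in G$, let $L^s_t(g)\in\mathcal M_t$ be the coordinate $y_t$ of $L(e_s\otimes g)$.

Fix $\gamma>0$. We choose a branch $s_0=\emptyset$, $s_j=s_{j-1}k_j$, for $1\le j\le h$. Suppose $s_0,\dots,s_{j-1}$ have been chosen. Since $G$ is finite-dimensional and $L$ takes values in $Y_h$, we can take $|k_j|$ so large that, for either sign of $k_j$,
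$$\|g\mapsto D_{s_j}L(e_{s_i}\otimes g)\|_{cb}<\gamma\qquad(0\le i<j).\tag{2.5}$$
Define $\Phi_j:G\to\mathcal M_{s_j}$ and a scalar $\theta_j$ by
$$\Phi_j(g)=(1-\delta)L^{s_{j-1}}_{s_{j-1}}(g)\otimes1+\eta\,1\otimes u_{k_j}(g),\qquad\theta_j=\omega_{s_j}\big((I\otimes\Phi_j)(1\otimes z_{k_j})\big).$$
Then $\theta_j=\theta_j'+\eta c_{k_j}$, where $\theta_j'$ does not depend on the sign of $k_j$. Choose the sign so that $|\theta_j|\ge\eta/2$.

Now follow $L(e_{s_{j-1}}\otimes g)$ along the branch. Its $f$-component vanishes at $s_j,\dots,s_h$. So (2.3) and (2.5) give
$$\big\|L^{s_{j-1}}_{s_h}-(1-\delta)^{h-j}\,\Phi_j(\cdot)\otimes1\big\|_{cb}\le h\gamma.\tag{2.6}$$

Let $z^{(j)}\in\mathcal M_{s_h}\otimes G$ be $z_{k_j}$ with its matrix part placed in the $j$th tensor factor. Choose unimodular $\zeta_j$ with $\zeta_j\theta_j=|\theta_j|$. Let $z\in\mathcal M_{s_h}\otimes c_0(\mathcal T;G)$ equal $\zeta_jz^{(j)}$ at the node $s_{j-1}$, for $1\le j\le h$, and 0 elsewhere. These nodes are distinct, so $\|z\|=1$.

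Apply $I\otimes L$ to $z$, take the coordinate $y_{s_h}$, and evaluate at $\omega_{s_h}$. By (2.6),
$$\|L\|_{cb}\ge\sum_{j=1}^h(1-\delta)^{h-j}|\theta_j|-h^2\gamma\ge\frac{\eta h}6-h^2\gamma,$$
because $(1-1/h)^{h-1}>1/3$. Let $\gamma\to0$. ∎

*Proof of Theorem 1.* Take $\eta=\min\{\lambda-1,1\}$, and put
$$Y=\Big(\bigoplus_{h\ge2}Y_h\Big)_{c_0},\qquad X=\Big(\bigoplus_{h\ge2}X_h\Big)_{c_0}.$$
Use finite direct sums of the maps $\Pi_S$ and $T_S$, as in Lemma 2.2. They show that $Y$ is $\lambda$-locally reflexive, that $X$ is nuclear, and that $X$ has an M-cai of complete contractions. By (F3), $X$ is a complete $M$-ideal.

The quotient is a countable $c_0$-sum of spaces $\ell^\infty_m$, so it is completely isometric to $c_0$. A completely bounded projection onto $X$ would give lifts $Y_h/X_h\to Y_h$ with cb-norms bounded independently of $h$. This contradicts Lemma 2.3. ∎

**Remark.** By Ando's theorem, this extension has a contractive lift. So the obstruction lies entirely in the matrix norms.

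## §3. Examples in $c_0$

The spaces of Theorem 5 are variants of Davie's example [Da], and we use his trace argument. The new features are blocks that become locally Hilbertian, for (a), and side branches attached to the chain of blocks, for (b).

Let $H_n=\ell^2_{2^n}$. Let $\Omega_n$ be a set of $N_n=K2^n$ points with the uniform probability measure, where the integer $K$ is chosen below. For an isometry $U:H_n\to L^2(\Omega)$ and $\omega\in\Omega$, define $h^U_\omega\in H_n$ by
$$\langle h,h^U_\omega\rangle=2^{-n}(Uh)(\omega).$$
Expanding in an orthonormal basis gives, for every operator $R:H_n\to L^2(\Omega)$,
$$2^{-n}\operatorname{tr}(U^*R)=\int_\Omega(Rh^U_\omega)(\omega)\,d\omega.\tag{3.1}$$

**Lemma 3.1.** *For suitable constants $K$ and $\kappa$ there are, for $n\ge1$, isometries*
$$A_n:H_n\to L^2(\Omega_n),\qquad B_n,C_n:H_{n-1}\to L^2(\Omega_n)$$
*with mutually orthogonal ranges, such that:*

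(a) *$\|v\|_2\le4\|v\|_1$ on the sum of these three ranges;*

(b) *for $U,W\in\{A_n,B_{n+1},C_{n+1}\}$ and every $\omega$, the function $Wh^U_\omega$ is uniformly within $\kappa\sqrt{n2^{-n}}$ of $1_{\{\omega\}}$ if $U=W$, and of $0$ if $U\ne W$.*

*Proof.* Take independent Haar unitaries of orders $N_n$. Let $A_n,B_n,C_n$ be $\sqrt{N_n}$ times three disjoint blocks of columns of the $n$th one.

An $L$-Lipschitz function on the unitary group of order $N$, with the Hilbert–Schmidt metric, deviates from its mean by more than $s$ with probability at most $4e^{-cNs^2/L^2}$, where $c>0$ is absolute [MM].

For a fixed unit vector in $H_n\oplus_2H_{n-1}\oplus_2H_{n-1}$, the $L^1$-norm of its image is 1-Lipschitz and has mean at least $1/2$. The unit sphere has a $1/8$-net of at most $17^{2^{n+2}}$ points. For large $K$, all their images have $L^1$-norm at least $3/8$, except with probability at most $4^{-n}$. This gives (a).

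Each value $(Wh^U_\omega)(\omega')$ is $4K$-Lipschitz in each unitary involved. Its mean is 1 if $U=W$ and $\omega=\omega'$. Otherwise its mean is 0, by invariance under multiplication of rows and columns by phases. (When two unitaries are involved, condition on one of them.) There are at most $9N_{n+1}^2$ such values. So for large $\kappa$, (b) fails at stage $n$ with probability at most $4^{-n}$.

The total probability of failure is less than 1. ∎

Put
$$V_n=L^{p_n}(\Omega_n),\qquad\frac12-\frac1{p_n}=\frac1{3\sqrt n},\qquad\varepsilon_n=\sqrt n\,2^{-\sqrt n/3}.$$
Then $\sum\varepsilon_n<\infty$. Point evaluations on $V_n$ have norm $N_n^{1/p_n}$, and
$$N_n^{1/p_n}\sqrt{n2^{-n}}\le\sqrt K\,\varepsilon_n.\tag{3.2}$$

We construct $X_1$ and $X_2$ inside $c_0$-sums of the $V_n$. Such sums embed isomorphically in $c_0$, and Theorem 5 refers to any isomorphic copies there.

*Proof of Theorem 5(a).* Let
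$$X_1=\Big\{(v_n)\in\Big(\bigoplus_{n\ge1}V_n\Big)_{c_0}:\ A_n^*v_n=B_{n+1}^*v_{n+1}\text{ for all }n\Big\}.$$

*Step 1: $X_1$ fails the BCAP.* For $h\in H_n$, let $e_n(h)\in X_1$ equal $A_nh$ at coordinate $n$, $B_{n+1}h$ at coordinate $n+1$, and 0 elsewhere. For an operator $T$ on $X_1$, put
$$\beta_n(T)=2^{-n}\operatorname{tr}\big(A_n^*(Te_n)_n\big)=2^{-n}\operatorname{tr}\big(B_{n+1}^*(Te_n)_{n+1}\big).$$
By (3.1),
$$\beta_{n+1}(T)-\beta_n(T)=\int_{\Omega_{n+1}}\Big(T\big[e_{n+1}(h^{A_{n+1}}_\omega)-e_n(h^{B_{n+1}}_\omega)\big]\Big)_{n+1}(\omega)\,d\omega.$$
In the bracketed vector, the two copies of $1_{\{\omega\}}$ cancel. By Lemma 3.1(b), its norm is $O(\sqrt{n2^{-n}})$. So (3.2) gives a constant $\kappa'$ with
$$|\beta_{n+1}(T)-\beta_n(T)|\le\kappa'\varepsilon_{n+1}\|T\|.\tag{3.3}$$

The vectors $N_n^{1/p_n}e_n(h_\omega^{A_n})$ are uniformly bounded. Hence (3.1) shows that $\beta_n(T)\to0$ when $T$ is compact. For such $T$,
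$$|\beta_l(T)|\le\kappa'\|T\|\sum_{n>l}\varepsilon_n.$$
But $\beta_l(I)=1$, and $\beta_l$ is continuous in the strong operator topology. Taking $l$ large, we see that no bounded net of compact operators converges strongly to $I$.

*Step 2: local splittings.* Let $X_1\subset Y\subset X_1^{**}$, and let $y^1,y^2,\dots$ span a dense subspace of $Y$. The elements of $Y$ are bounded sequences satisfying the equations that define $X_1$.

By Lewis' theorem [Le], a $d$-dimensional subspace of $L^p$ is $d^{|1/2-1/p|}$-isomorphic to a Hilbert space, and is complemented with the same bound. Since $p_n\to2$, there are nondecreasing integers $m(n)\ge0$, tending to infinity, with the following property. Every subspace of $V_n$ of dimension at most $25^{2m(n)}$ is 2-Hilbertian and 2-complemented.

Let $F_n=\operatorname{span}\{A_n^*y_n^i:i\le m(n)\}$, and let $Q_n$ be the orthogonal projection of $H_n$ onto $F_n$. For $n\ge2$, consider the contraction
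$$q_n=(B_n^*,A_n^*):V_n\to H_{n-1}\oplus_2H_n.$$
By Lemma 3.1(a) and the Hahn–Banach theorem, every unit vector has a preimage under $q_n$ of norm at most 4.

Choose such preimages for a $1/2$-net of the sphere of $F_{n-1}\oplus F_n$ having at most $25^{2m(n)}$ points. Their span is 2-Hilbertian, and it contains a preimage of norm at most 8 of every vector of that sphere. So there is a linear map
$$\sigma_n:F_{n-1}\oplus F_n\to V_n,\qquad q_n\sigma_n=I,\quad\|\sigma_n\|\le16.$$

Put $R_n'=\sigma_n(Q_{n-1}\oplus Q_n)q_n$. For $i\le m(n-1)$, the vectors $(I-R_n')y_n^i$ lie in $\ker q_n$. Let $\Pi_n$ be a projection of norm at most 2 onto their span, and put $R_n=R_n'+\Pi_n(I-R_n')$. Then
$$\|R_n\|\le50,\qquad q_nR_n=(Q_{n-1}\oplus Q_n)q_n,\qquad R_ny_n^i=y_n^i\quad(i\le m(n-1)).\tag{3.4}$$

*Step 3: the approximate identity.* For $k\ge2$ and $y\in Y$, define
$$(S_ky)_n=\begin{cases}y_n,&n<k,\\ y_k-\sigma_k(0,Q_kA_k^*y_k),&n=k,\\ y_n-R_ny_n,&n>k.\end{cases}$$
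For $n<k$, both sides of the equation $A_n^*y_n=B_{n+1}^*y_{n+1}$ are unchanged. For $n\ge k$, both sides are multiplied by $I-Q_n$. So $S_ky$ satisfies all the equations.

By (3.4), the $S_k$ are uniformly bounded and each $S_ky^i$ is finitely supported. Hence $S_kY\subset X_1$. Also $S_ky\to y$ coordinatewise, and so in $\sigma(X_1^{**},X_1^*)$.

These properties survive isomorphisms, so we may now regard $X_1$ as a subspace of $c_0$. It is then an $M$-ideal in its bidual [HWW, III.1], and hence in $Y$. By (F1), $\varphi(Py)=y(\varphi|_{X_1})$ for $\varphi\in Y^*$ and $y\in Y$. Thus $S_ky\to Py$ weak\*, and Lemma 1.1(b) gives a sequential M-ai. ∎

*Proof of Theorem 5(b).* Consider the $c_0$-sum with coordinates $v_n\in V_n$ for $n\ge1$, and $v_{m,n}\in V_n$ for $1\le n\le m$. Let $X_2$ be the subspace defined by
$$A_n^*v_n=B_{n+1}^*v_{n+1},\qquad A_n^*v_{m,n}=B_{n+1}^*v_{m,n+1}\ \ (n<m),\qquad A_m^*v_{m,m}=C_{m+1}^*v_{m+1}.$$
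Thus a branch of length $m$ is attached to the main chain at the coordinate $m+1$. The vectors $e_n(h)$, supported on the main chain, belong to $X_2$.

For $n\le m$, define $e_{m,n}(h)\in X_2$ as follows. It equals $A_nh$ at $(m,n)$. It equals $B_{n+1}h$ at $(m,n+1)$ if $n<m$, and $C_{m+1}h$ at the coordinate $m+1$ if $n=m$. It is 0 elsewhere.

For fixed $n$ these vectors have disjoint supports, so
$$E_n(h)=\sum_{m\ge n}e_{m,n}(h)$$
converges weak\* in $X_2^{**}$. Let $Y$ be the closed span of $X_2$ and all the $E_n(H_n)$. It is separable.

Let $T:Y\to X_2$ be bounded. Define $\beta_n(T)$ as before; (3.3) still holds. For $n\le m$, put
$$\gamma_{m,n}=2^{-n}\operatorname{tr}\big(A_n^*(TE_n)_{m,n}\big).$$
The defining equations and (3.1) give
$$\gamma_{m,n+1}-\gamma_{m,n}=\int\Big(T\big[E_{n+1}(h_\omega^{A_{n+1}})-E_n(h_\omega^{B_{n+1}})\big]\Big)_{m,n+1}(\omega)\,d\omega\qquad(n<m),$$
$$\beta_{m+1}(T)-\gamma_{m,m}=\int\Big(T\big[e_{m+1}(h_\omega^{A_{m+1}})-E_m(h_\omega^{C_{m+1}})\big]\Big)_{m+1}(\omega)\,d\omega.$$
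In the first bracket, $1_{\{\omega\}}$ arises only at the coordinates $(m',n+1)$ with $m'>n$, and it cancels at each of them. In the second, it arises only at the coordinate $m+1$, where it also cancels.

As in (3.3), after enlarging $\kappa'$, the two differences have modulus at most $\kappa'\varepsilon_{n+1}\|T\|$ and $\kappa'\varepsilon_{m+1}\|T\|$ respectively. Summing along the main chain and the $m$th branch gives
$$|\beta_l(T)-\gamma_{m,l}|\le2\kappa'\|T\|\sum_{n>l}\varepsilon_n\qquad(m\ge l).$$
Since $TE_l$ takes values in a $c_0$-sum, $\gamma_{m,l}\to0$ as $m\to\infty$. Therefore
$$|\beta_l(T)|\le2\kappa'\|T\|\sum_{n>l}\varepsilon_n.$$
As in Step 1, no bounded net of operators $Y\to X_2$ converges to the identity on $X_2$.

Finally, every compact operator $S$ on $X_2$ extends to $S^{**}|_Y:Y\to X_2$ with the same norm. So $X_2$ fails the BCAP. ∎
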